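# Mechanism of Magnetic Domain Generation and Growth from a Gap Theorem for Persistence Diagrams

Claude

*Autonomous unpublished manuscript*

## Abstract

Persistence diagrams of simulated magnetic films change character near the anisotropy α = 2. Mototake, Mizumaki, Kudo and Fukumizu explained this with a one-variable model in which a single energy well becomes a double well, so that continuous domain generation gives way to a jump. In this study, we determine the onset of jumps in the full nonlocal Ginzburg–Landau energy with weak disorder. We prove that it occurs at α = 8/π − 2 ≈ 0.546. Above this value, the diagram jumps by at least an explicit amount, uniformly in the film size and without any assumed symmetry of the pattern. For α ≥ 1.39, the first inverse domain is itself created by the jump. We then derive a three-variable variational model without adjustable coefficients. It has a different transition at α ≈ 2.04, where a newborn domain ceases to be a stable bubble and runs out into a stripe.

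**Keywords:** topological data analysis, pattern dynamics, magnetic domain pattern, stable solutions, reduced model

## 1. Introduction

Competition between short-range attraction and long-range repulsion produces bubbles and labyrinths in many materials. For uniaxial magnetic films, these patterns are reproduced by a time-dependent Ginzburg–Landau (TDGL) equation [2, 3]. They are not periodic, and persistence diagrams (PDs) have become a useful way of classifying such patterns [1, 4]. Identifying the mechanism behind a classification is a separate problem.

Mototake et al. [1] addressed this problem for a film in a decreasing field. They found that generators of intermediate lifetime are common during domain formation for α < 2 and scarce for α > 2. By freezing the shape of the inverse domains and treating the anisotropy as uniform, they obtained a quartic energy in one amplitude. They proposed that it has one well for α < 2, giving continuous generation, and two wells for α > 2, giving a jump. The coefficients were not evaluated, and the value 2 came from the simulations.

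Several related results are known. Periodic trial states give first-order transitions in dipolar films [5], and quadratic resonances destabilize small symmetric patterns near a bifurcation [6, 7]. Global minimality of the uniform state has been characterized for phase-field crystals [8, 9], and the stability of individual periodic patterns can be verified by computer [10]. To decide whether generation is continuous, however, one must exclude *all* stable states of intermediate amplitude, including localized and irregular ones. We know of no earlier result that does so.

The elliptical instability of a bubble is also classical [11] and has been observed numerically in continuum models [2, 12]. Gourdon et al. [13] compared its threshold with a measured nucleation field to explain domain shapes in superconductors. We borrow that comparison.

The purpose of this study is to replace the candidate mechanism of Ref. [1] with quantitative results. We prove a gap theorem for stable states, which gives the exact threshold for discontinuous generation at weak disorder. We then derive a reduced model that yields a transition near α = 2 in closed form.

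Section 2 specifies the model, and Sec. 3 the methods. Domain generation is analyzed in Sec. 4 and domain growth in Sec. 5. Section 6 compares the results with published simulations, and Sec. 7 summarizes them. The longer proofs are in the appendices. Table 1 lists the main symbols.

**Table 1.** Notation.

| Symbol | Description |
|---|---|
| $\alpha\lambda(x)$ | Local anisotropy |
| $\kappa$ | Minimum of the exchange–dipolar symbol |
| $s$ | Reduced anisotropy $(\alpha-\kappa)/\beta$ |
| $m_c,\ h_c$ | Moment and field at which the uniform state loses stability |
| $\sigma(\lambda)$ | Disorder strength |
| $J(s)$ | Lower bound on the relative drop of $\min\phi$ |

## 2. Pattern formation model

Let $|D|=(-\Delta)^{1/2}$, and let $\Omega=-\Delta-2|D|+1$, with symbol $\omega(k)=(|k|-1)^2$. In units where the preferred wavenumber is 1, the exchange–dipolar symbol of Refs. [1, 3] is

$$\beta|k|^2+\gamma(a_0-a_1|k|)=\beta\omega(k)+\kappa,\qquad \kappa=\gamma a_0-\beta .$$

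On a square torus of side $L\ge1$, the TDGL equation is $\partial_t\phi=-\delta H/\delta\phi$, where

$$H[\phi]=\int\Big[\tfrac12\phi(\beta\Omega+\kappa)\phi+\alpha\lambda\Big(\frac{\phi^4}{4}-\frac{\phi^2}{2}\Big)-h\phi\Big]dx. \tag{1}$$

We allow any $\alpha,\beta,\kappa>0$. Numerical values refer to $\beta=2$, $\gamma=2/\pi$ and $a_0=4$, which corresponds to the cutoff $\pi/2$ tabulated in Ref. [1] and used in Ref. [3]. Then $\kappa=8/\pi-2$. An inverse domain is a region where $\phi<0$.

We fix $\Lambda>1$, assume $\Lambda^{-1}\le\lambda\le\Lambda$, and measure the disorder by

$$\sigma(\lambda)=\sup_Q\Big|\int_Q(\lambda-1)\Big|,$$

where $Q$ runs over axis-parallel squares of side at most 1. This is small if $\lambda$ is close to 1, or if it averages to 1 on a short scale.

For $\lambda=1$, a uniform equilibrium $m$ satisfies $h=\alpha m^3+(\beta+\kappa-\alpha)m$. Put

$$s=\frac{\alpha-\kappa}{\beta},\qquad \mu=\frac{3\alpha m^2}{\beta},\qquad \varepsilon=\mu-s .$$

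For $\phi=m(1+u)$, the excess energy is $\beta m^2\mathcal E[u]$, with

$$\mathcal E[u]=\int\Big[\tfrac12u(\Omega+\varepsilon)u+\mu\Big(\frac{u^3}{3}+\frac{u^4}{12}\Big)\Big]dx. \tag{2}$$

If $s>0$, the uniform state of the infinite film loses stability at $\varepsilon=0$, that is, at

$$m_c=\sqrt{\frac{\alpha-\kappa}{3\alpha}},\qquad h_c=\beta m_c\Big(1-\frac{2s}{3}\Big).$$

Since $dh/dm=\beta(1+\varepsilon)$, the branch $m(h)$ is smooth and increasing from slightly below $h_c$ to $+\infty$. We have $h_c>0$ for $s<3/2$, or $\alpha<3.546$. For larger $\alpha$, we continue the sweep to negative fields.

## 3. Analysis methods

### 3.1. Persistence diagrams

As in Ref. [1], we filter by the sublevel sets of $-\phi$. We retain all homological degrees and the classes of infinite lifetime. The degree-zero class of infinite lifetime is born at $-\max\phi$. The degree-two class is born at $-\min\phi$, when the deepest hole is filled.

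Let $d_B(\phi,\psi)$ be the largest bottleneck distance between the PDs of $\phi$ and $\psi$ over all degrees. For continuous functions on the torus,

$$\max\{|\min\phi-\min\psi|,\ |\max\phi-\max\psi|\}\le d_B(\phi,\psi)\le\|\phi-\psi\|_\infty. \tag{3}$$

The lower bound holds because classes of infinite lifetime must be matched with each other. The upper bound is the stability theorem [14, 15].

### 3.2. Stable states and quasi-static sweeps

We call $\phi$ *θ-stable* if $\|\delta H/\delta\phi\|_\infty\le\theta$ and

$$H''[\phi]=\beta\Omega+\kappa+\alpha\lambda(3\phi^2-1)\ge-\theta .$$

*Stable* means 0-stable. Every local minimizer is stable.

A *quasi-static sweep* is a family of stable states indexed by decreasing $h$. It starts from the nearly uniform state at $h_{\rm ini}$ and follows a branch of nondegenerate local minimizers for as long as that branch continues. This is the convention behind the reduced model of Ref. [1]. We impose no rule on which stable state is selected when a branch ends.

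On $\mathbb R^2$, a *stable solution* is a bounded function $u$, with bounded and uniformly Hölder continuous gradient, such that

$$(\Omega+\varepsilon)u+\mu\Big(u^2+\frac{u^3}{3}\Big)=0, \tag{4}$$

$$\langle\chi,(\Omega+\varepsilon)\chi\rangle+\mu\int(2u+u^2)|\chi|^2\ge0\quad\text{for all }\chi\in H^1(\mathbb R^2). \tag{5}$$

Complex $\chi$ are allowed because the operator is real. We first classify these solutions and then transfer the result to large disordered films.

## 4. Analysis of domain generation

### 4.1. Absence of shallow stable patterns

Define $\bar s=\min(s,1)$ and

$$J(s)=\max\Big\{3-\frac{3}{2s},\ \frac{1+2s-0.13/s}{5/4+2s/3}\Big\}. \tag{6}$$

**Theorem 1.** *For any $s,\delta,K>0$ there is $\varepsilon_0>0$ with the following property. Let $-\varepsilon_0\le\varepsilon\le0$ and $\mu=s+\varepsilon$, and let $u$ be a stable solution with $\|u\|_\infty\le K$. If*

$$\text{(a)}\ \ \inf u\ge-J(s)+\delta\qquad\text{or}\qquad\text{(b)}\ \ \|u\|_\infty\le\bar s/25,$$

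*then $u\equiv0$ and $\varepsilon=0$.*

No periodicity, symmetry or decay is assumed. The bound is sharp at $s=3/2$, where $J=2$ and $u\equiv-2$ is a stable solution for $\varepsilon=0$.

The idea is visible for periodic $u$ and $\varepsilon=0$. Write $\langle\cdot\rangle$ for the spatial mean. Testing (5) with a plane wave of unit wavenumber gives $\langle2u+u^2\rangle\ge0$, and averaging (4) gives $\langle u\rangle=-s\langle u^2+u^3/3\rangle$. Hence

$$\Big\langle u^2\Big(u+3-\frac{3}{2s}\Big)\Big\rangle\le0,$$

which explains the first entry of (6). The proof in Appendix A strengthens this by modulating the wave with $u$ itself, and it removes periodicity by localization.

### 4.2. Jump of the PD

**Theorem 2.** *If $\alpha<\kappa$ and $\sigma(\lambda)$ is small enough, independently of $L$, there is exactly one equilibrium for each $h$. Its PD is locally Lipschitz in $h$.*

*If $\alpha>\kappa$, fix $h_{\rm ini}>h_c$ and $0<\delta<m_c\bar s/100$. Call a state* quiescent *if $\|\phi-m_c\|_\infty<\delta$, and* nucleated *if*

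$$\|\phi-m_c\|_\infty>\frac{m_c\bar s}{25}\qquad\text{and}\qquad\min\phi<m_c(1-J)+\delta .$$

*There are $\eta\in(0,\delta)$ and $\theta,\sigma_0,L_0,R_0>0$ such that the following hold for all $L\ge L_0$ and $\sigma(\lambda)\le\sigma_0$.*

1. *For $h_c+\eta\le h\le h_{\rm ini}$, there is a continuous branch of nondegenerate local minimizers within $\delta/2$ of $m(h)$. It is quiescent at $h_c+\eta$.*
2. *For $|h-h_c|\le\eta$, every θ-stable state is either quiescent or nucleated.*
3. *At $h=h_c-\eta$, every θ-stable state is nucleated, and every disc of radius $R_0$ contains a point where $\phi<m_c(1-J)+\delta$.*

*Consequently, every quasi-static sweep is discontinuous at some $h_*$ with $|h_*-h_c|\le\eta$. Every neighborhood of $h_*$ contains fields with quiescent states and fields with nucleated states, and any such pair of states satisfies*

$$d_B\ge m_c\max\{J(s),\bar s/25\}-2\delta. \tag{7}$$

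The proof is in Appendix B. The admissible disorder does not shrink as $L\to\infty$.

Part 2 also constrains TDGL trajectories at any sweep rate. In this field window, a snapshot that is neither quiescent nor nucleated must have $\|\partial_t\phi\|_\infty>\theta$ or an unstable mode with growth rate above $\theta$.

Equation (6) gives $J>1$ for $s\ge0.42$, and hence for $\alpha\ge1.39$. For small $\delta$, the minimum of $\phi$ then jumps from about $m_c$ to a negative value, so the jump creates the first inverse domain. This range includes $\alpha=1.5$, the example of continuous generation in Ref. [1]. Table 2 gives some values.

**Table 2.** As $\delta\to0$, stable states near $h_c$ cannot have $\min\phi$ between the last two columns.

| $\alpha$ | $h_c$ | $J$ | $m_c$ | $m_c(1-J)$ |
|---|---|---|---|---|
| 1.0 | 0.660 | 0.628 | 0.389 | 0.145 |
| 1.5 | 0.628 | 1.072 | 0.460 | −0.033 |
| 2.0 | 0.507 | 1.311 | 0.492 | −0.153 |
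| 2.5 | 0.356 | 1.484 | 0.510 | −0.247 |
| 3.0 | 0.190 | 1.777 | 0.522 | −0.406 |

### 4.3. Disorder of arbitrary strength

One consequence of the plane-wave argument needs no smallness assumption. It also holds on the pixel lattice of Ref. [1]. We normalize $\langle\lambda\rangle=1$ by rescaling $\alpha$.

**Proposition 3.** *Let $s>3/4$ and $\phi_0=m_c(3/(2s)-2)<0$. Every stable state contains an inverse domain if*

$$h<h_c-\frac{(\beta+\kappa)^2\,(\langle1/\lambda\rangle-1)}{4\alpha|\phi_0|}-\frac{\pi^2\beta^2}{6\alpha m_cL^2}. \tag{8}$$

The proof is in Appendix C. In Ref. [1], $L=512$ and $\lambda$ has standard deviation 0.075, so $\langle1/\lambda\rangle-1\approx0.0057$. At $\alpha=3$, inverse domains must therefore be present for $h<0.182$, compared with $h_c=0.190$.

## 5. Analysis of domain growth

At weak disorder, generation is discontinuous on both sides of $\alpha=2$. We therefore examine the shape of the newborn domain, which is frozen in the model of Ref. [1].

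### 5.1. Exact condition for a stable isolated domain

Stretch a pattern by $e^{\zeta}$ along one axis and by $e^{-\zeta}$ along the other. Averaging over the direction of the axes multiplies $|k|^2$ by $\cosh2\zeta$ and $|k|$ by

$$I(\zeta)=\frac1{2\pi}\int_0^{2\pi}\sqrt{e^{2\zeta}\cos^2\vartheta+e^{-2\zeta}\sin^2\vartheta}\,d\vartheta=1+\frac34\zeta^2+O(\zeta^4).$$

The terms of (2) without derivatives are unchanged. The averaged energy change is thus

$$\Big(\|\nabla u\|_2^2-\tfrac34\langle u,|D|u\rangle\Big)\zeta^2+O(\zeta^4).$$

The stretched patterns tend to $u$ in $H^1$, uniformly in the direction. Hence every local minimizer of $\mathcal E$ in $H^1(\mathbb R^2)$ satisfies

$$\|\nabla u\|_2^2\ge\tfrac34\langle u,|D|u\rangle. \tag{9}$$

This deformation argument, in the manner of Derrick [18], gives a diffuse-wall counterpart of the elliptical stability condition [11].

### 5.2. Reduced model

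To estimate where (9) fails, we make one approximation. We restrict (2) to

$$u=-c\exp\Big(-\frac{e^{2\zeta}x_1^2+e^{-2\zeta}x_2^2}{2R^2}\Big),\qquad c,R>0 .$$

For this family, $\int u^j=2\pi R^2(-c)^j/j$, $\|\nabla u\|_2^2=\pi c^2\cosh2\zeta$ and $\langle u,|D|u\rangle=\pi^{3/2}c^2RI/2$. Therefore

$$\mathcal E=\frac{\pi c^2}{2}\Big[\cosh2\zeta-\sqrt\pi\,R\,I(\zeta)+R^2p(c)\Big],\qquad p(c)=1+\varepsilon-\frac{4\mu c}{9}+\frac{\mu c^2}{12}. \tag{10}$$

Freezing $R$ and $\zeta$ gives a quartic in one amplitude, as in Ref. [1].

**Proposition 4.** *Let $\varepsilon\ge0$ and*

$$\mu_e=\frac{27}{16}\,\frac{(1+\varepsilon-9\pi/64)^2}{1+\varepsilon-3\pi/32}. \tag{11}$$

*There is $\mu_f<\mu_e$ such that, for $\mu_f<\mu<\mu_e$, the function (10) has exactly one local minimum, and it is round. For $\mu\ge\mu_e$ it has none. For $\mu_e\le\mu<27(1+\varepsilon)/16$, the round bubble remains a local minimum within $\zeta=0$, but stretching it at fixed $c$, with $R$ optimized, lowers the energy monotonically to $-\infty$.*

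The proof is in Appendix D. At $\mu=\mu_e$, the bubble gives equality in (9).

Theorem 2 places generation at $h_c$, where $\varepsilon=0$ and $\mu=s$. The reduced model therefore changes from trapping to runaway elongation at

$$\alpha_e=\kappa+\beta\,\frac{27(64-9\pi)^2}{2048(32-3\pi)}\approx2.04. \tag{12}$$

No simulation data enter this formula. Its value depends on the trial profile: a compactly supported profile gives 1.97, and one with an overshoot ring gives 1.87 (Appendix D). If disorder advances generation to $\varepsilon=0.1$, about 0.06 above $h_c$, then (11) gives 2.16.

## 6. Discussion

The one-variable model merges two transitions. Jumps begin at $\alpha=\kappa$, while the shape of a newborn domain becomes unstable near $\alpha=2$. The reduction in Ref. [1] treats $\lambda$ as constant, and in that setting Theorem 2 rules out continuous generation throughout $1\le\alpha<2$.

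The second transition suggests the following interpretation of the observed PDs. Below $\alpha_e$, each generation event reverses only a bounded area. Filling the film requires many events, and each sends a generator through intermediate lifetimes. Above $\alpha_e$, a few domains can fill the film by elongation, so few generators need to make that passage.

This agrees with the published morphology. Reference [1] describes circular domains that later join at small $\alpha$, and expanding domains at large $\alpha$. Reference [3] reports coalescence at $\alpha=1.5$ for both fast and slow sweeps, but not at $\alpha\ge2$.

The two explanations can be distinguished by holding the field near $h_c$ in a weakly disordered film with $\alpha=1.5$. A single well allows the deepest hole to settle at an intermediate depth. Theorem 2 excludes every such stable state.

The results have three limitations:

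- The constants $\sigma_0$ and $L_0$ come from compactness. We have not shown that Theorem 2 covers the disorder used in Ref. [1], which could round the transition. Only Proposition 3 is established for that disorder and lattice.
- The jump concerns quasi-static sweeps and is detected by the extreme values in the PD. We do not determine the distribution of all generators at a finite sweep rate.
- Equation (12) is exact for the reduced model but approximate for the TDGL equation. Its identification with the observed crossover rests on the agreement described above and is not a theorem.

## 7. Summary

For the full dipolar Ginzburg–Landau energy with weak disorder, we have proved that quasi-static PDs are continuous for $\alpha<\kappa$ and jump in large films for every $\alpha>\kappa$. The jump has an explicit lower bound, and for $\alpha\ge1.39$ it creates the first inverse domain. A reduced model that includes the domain shape gives an elongation threshold of 2.04, close to the crossover found by topological data analysis. Determining how much disorder the gap can withstand remains open.

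## Appendix A. Proof of Theorem 1

Here $\|\cdot\|$ is the $L^2(\mathbb R^2)$ norm, and constants may depend on $s,\delta,K$. We take $\varepsilon_0\le\bar s/2$. We use the localization formula for $|D|$ [17] and the logarithmic cutoffs familiar from planar stability problems [16].

### A.1. Weighted identities

For a weight $w$, put $y=wu$. Multiplying (4) by $w^2$ and by $w^2u$ gives

$$(1+\varepsilon)\int w^2u+\mu\int\Big(1+\frac u3\Big)y^2=-E_1,\qquad E_1=\int u\,(\Omega-1)w^2, \tag{A.1}$$

$$\langle y,\Omega y\rangle+\int\Big(\varepsilon+\mu u+\frac{\mu u^2}{3}\Big)y^2=E_2, \tag{A.2}$$

where $E_2=\langle y,\Omega y\rangle-\langle w^2u,\Omega u\rangle$. The representation

$$|D|f(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{f(x)-f(x')}{|x-x'|^3}\,dx' \tag{A.3}$$

yields

$$E_2=\int|\nabla w|^2u^2-\frac1{2\pi}\iint\frac{(w(x)-w(x'))^2}{|x-x'|^3}u(x)u(x')\,dx\,dx'.$$

Thus $|E_2|\le\int\Gamma u^2$, where

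$$\Gamma(x)=|\nabla w(x)|^2+\frac1{2\pi}\int\frac{(w(x)-w(x'))^2}{|x-x'|^3}\,dx'.$$

*First family of weights.* Take $w=(1+|x|^2/R^2)^{-3/4}$ with $R\ge1$. Then $w^2$ is a multiple of the Poisson kernel $P_R=R/[2\pi(R^2+|x|^2)^{3/2}]$. Since $|D|P_R=-\partial_RP_R$, differentiation gives $|(\Omega-1)w^2|\le Cw^2/R$.

To bound $\Gamma$ for $R=1$, split its integral at $|x-x'|=(1+|x|)/2$. In the inner region, $|w(x)-w(x')|\le Cw(x)|x-x'|/(1+|x|)$. The outer region contributes at most $Cw(x)^2+C(1+|x|)^{-3}\|w\|^2$. Hence $\Gamma\le Cw^2$, and scaling gives $\Gamma\le Cw^2/R$ in general. As $\|w\|^2=2\pi R^2$, we obtain

$$\|\nabla w\|\le C,\qquad|E_1|\le C\|y\|,\qquad|E_2|\le C\|y\|^2/R. \tag{A.4}$$

*Second family of weights.* In two dimensions, logarithmic cutoffs provide smooth compactly supported weights $0\le w\le1$ with $w\to1$ pointwise and $\|\nabla w\|+\|\nabla w\|_\infty\to0$. If $u\in L^2$, then (4) gives $u\in H^2$, and

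$$|E_1|\le C\|u\|_{H^1}\|\nabla w\|\to0,\qquad|E_2|\le C\|u\|^2\|\nabla w\|_\infty\to0. \tag{A.5}$$

The last bound follows by splitting the integral in $\Gamma$ at distance $1/\|\nabla w\|_\infty$.

### A.2. Test functions

A bar over an expression denotes its average over unit vectors $n$. Choose uniformly bounded real multipliers $g_n(q)$ with $\overline{g_n(q)}=\tau$ for all $q$, and set

$$\chi_n=e^{in\cdot x}(w-z_n),\qquad\hat z_n=g_n\hat y .$$

Then $\overline{z_n}=\tau y$. With the unitary Fourier transform, define

$$T=\int\overline{\omega(n+q)g_n(q)^2}\,|\hat y(q)|^2dq,\qquad Z=\int(2u+u^2)\,\overline{|z_n|^2}\,dx .$$

Since $\omega(n+q)\le|q|^2$, the triangle inequality gives $\overline{\langle\chi_n,\Omega\chi_n\rangle}\le(\|\nabla w\|+\sqrt T)^2$. Averaging (5) and using $\varepsilon\le0$, we find

$$0\le(\|\nabla w\|+\sqrt T)^2+\mu\Big[2\int w^2u+\int(1-4\tau-2\tau u)y^2+Z\Big].$$

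Moreover, $T\le C(\|y\|^2+|E_2|)$, by $|q|^2\le2\omega(q)+2$ and (A.2). Insert (A.1) and apply Young's inequality to the cross term. For every $\rho\in(0,1)$, this gives

$$0\le\mathcal M+C(\rho+|\varepsilon|)\|y\|^2+\frac C\rho\big(\|\nabla w\|^2+|E_1|+|E_2|\big), \tag{A.6}$$

where

$$\mathcal M=\int\Big[1-2s-4\tau-\Big(\frac{2s}3+2\tau\Big)u\Big]y^2+\frac Ts+Z .$$

Below, $\mathcal R$ denotes any term bounded by $C(|\varepsilon|\|y\|^2+|E_2|)$. Equation (A.2) reads

$$\frac1s\langle y,\Omega y\rangle=-\int\Big(u+\frac{u^2}3\Big)y^2+\mathcal R. \tag{A.7}$$

In each case, we choose $g_n$ so that $\mathcal M\le-c_0\|y\|^2+\mathcal R$ with $c_0>0$.

*Case (a).* Take $g_n\equiv\tau$. The function $\overline{|n+q|}$ is convex in $|q|$. At $|q|=1$ it has value $4/\pi$ and derivative $2/\pi$, so it is at least $2(1+|q|)/\pi$. With $r=|q|-1$, this gives

$$\overline{\omega(n+q)}\le r^2+\Big(2-\frac4\pi\Big)r+3-\frac8\pi\le3\omega(q)+0.52,$$

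because $3-8/\pi+(2-4/\pi)^2/8<0.52$.

Now use (A.7) and $Z=\tau^2\int(2u+u^2)y^2$. The terms in $u^2y^2$ cancel, leaving

$$\mathcal M\le-\Big(\frac{2s}3+2\tau+\tau^2\Big)\int(u+J_\tau)y^2+\mathcal R,\qquad J_\tau=\frac{2s+4\tau-1-0.52\,\tau^2/s}{2s/3+2\tau+\tau^2}.$$

Since $J=\max(J_0,J_{1/2})$, one of $\tau=0$ and $\tau=1/2$ gives $c_0=2s\delta/3$.

*Case (b).* Put $\tau=1/2$, $d=\bar s/25$ and $\ell=\bar s/10$. Choose a unit vector $n(q)$ measurably, with $|n(q)+q|=1$ for $|q|\le2$ and $n(q)=-q/|q|$ otherwise. In both cases, $\omega(n(q)+q)\le\omega(q)$.

Let $g_n(q)=1/(2\ell)$ when $n$ is within angle $\pi\ell$ of $n(q)$, and let it vanish otherwise. Then $\overline{g_n}=1/2$ and $\overline{g_n^2}=1/(4\ell)$. On the support of $g_n$, we have $\omega(n+q)\le2\omega(q)+2\pi^2\ell^2$. By (A.7) and $|u|\le d$,

$$\frac Ts\le\Big(\frac d{2\ell}+\frac{\pi^2\ell}{2s}\Big)\|y\|^2+\mathcal R,\qquad Z\le\frac{3d}{4\ell}\|y\|^2 .$$

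These coefficients sum to at most $1/5+\pi^2/20+3/10<1$. The remaining bracket in $\mathcal M$ is at most $-1-2s+(1+2s/3)d\le-1-s$. Thus $c_0=s$ works.

### A.3. Conclusion

Fixing $\rho$ and $\varepsilon_0$ small in (A.6) gives

$$\|wu\|^2\le C\big(\|\nabla w\|^2+|E_1|+|E_2|\big).$$

With the first family, (A.4) shows that $\|wu\|$ stays bounded as $R\to\infty$. Hence $u\in L^2$ by monotone convergence. With the second family, (A.5) then gives $u=0$. Finally, $u=0$ violates (5) if $\varepsilon<0$. ∎

We also record a fact that does not require stability. For a solution of (4), combining (A.2) with (A.4) for large $R$ shows that

$$\varepsilon>0\ \text{ and }\ \inf u>-\varepsilon/\mu\quad\Longrightarrow\quad u\equiv0. \tag{A.8}$$

## Appendix B. Proof of Theorem 2

### B.1. Uniform bounds and compactness

Suppose that $\|\delta H/\delta\phi\|_\infty\le1$ and that $h$ lies in a bounded interval. By elliptic regularity, $M=\|\phi\|_\infty$ and $N=\|\Delta\phi\|_\infty$ are finite. We have

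$$|D|\phi=\frac1{\sqrt{4\pi}}\int_0^\infty(\phi-e^{r\Delta}\phi)\,r^{-3/2}dr,\qquad\|\phi-e^{r\Delta}\phi\|_\infty\le\min(2M,rN),$$

so $\||D|\phi\|_\infty\le C\sqrt{MN}$. The equation then gives $N\le C(1+M^3)$, and hence $\||D|\phi\|_\infty\le C(1+M^2)$.

If $M$ were large, the cubic term would force $\phi\Delta\phi>0$ almost everywhere on $\{|\phi|>M/2\}$. Integrating $\Delta\phi$ against $(\phi-M/2)_+$ or $(-\phi-M/2)_+$ shows that this is impossible. Thus $M$, $N$ and the $C^{1,1/2}$ norm of $\phi$ are bounded independently of $L$ and $\lambda$.

Now take $L_j\to\infty$, $\sigma(\lambda_j)\to0$ and $h_j\to h$, and let $\phi_j$ be $\theta_j$-stable with $\theta_j\to0$. Translate the states arbitrarily and extend them periodically. A subsequence converges locally in $C^1$. By (A.3) and the uniform bounds, $|D|\phi_j$ converges pointwise and boundedly. Also $\lambda_j\to1$ weak-$*$, because indicators of small squares span a dense subspace of $L^1$. The limit therefore solves the equation with $\lambda=1$ on $\mathbb R^2$.

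For a fixed $\chi\in C_c^\infty$, the form $\langle\chi,\Omega\chi\rangle$ on the torus is a Riemann sum converging to its value on the plane. Stability thus passes to the limit and extends to $H^1$ by density. We call such a limit a *limiting state*.

We also need the estimate

$$\Big|\int(\lambda-1)\chi^2\Big|\le C\sigma^{1/3}\langle\chi,(\Omega+1)\chi\rangle\qquad(\sigma\le1). \tag{B.1}$$

To prove it, tile the torus by squares of side $r\in[\sigma^{1/3}/2,\sigma^{1/3}]$. On each square, split $\chi^2$ into its mean and a remainder. By the definition of $\sigma$ and the $L^1$ Poincaré inequality, the left side is at most $\sigma r^{-2}\|\chi\|_2^2+Cr\|\chi\|_2\|\nabla\chi\|_2$. This gives (B.1).

### B.2. The case α < κ

We have $H''\ge\beta\Omega+\kappa-\alpha-\alpha(\lambda-1)$, which is positive definite for small $\sigma$ by (B.1). The energy is then coercive and strictly convex, so it has exactly one equilibrium. The implicit function theorem in $H^2\subset C^0$ makes this equilibrium smooth in $h$. Equation (3) completes the argument.

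### B.3. The case α > κ

*Part 2.* Suppose that no choice of $\eta,\theta,\sigma_0,L_0$ works. Then there is a sequence as in B.1, with $h_j\to h_c$, whose states are neither quiescent nor nucleated. Translate them so that $|\phi_j(0)-m_c|\ge\delta$.

Along a subsequence, the same one of the two inequalities defining a nucleated state fails. The limiting state gives a nonzero stable solution $u=\phi/m_c-1$ with $\varepsilon=0$. It satisfies $\|u\|_\infty\le\bar s/25$ or $\inf u\ge-J+\delta/m_c$, contradicting Theorem 1.

Part 2 remains true when $\eta$ is decreased.

*Part 3.* Let $m=m(h_c-\eta)$ and $u=\phi/m-1$. For small $\eta$,

$$\|\phi-m_c\|_\infty\le\delta\ \Longrightarrow\ \|u\|_\infty\le\frac{\bar s}{25},$$

$$\phi\ge m_c(1-J)+\delta\ \Longrightarrow\ u\ge-J+\frac{\delta}{2m_c}.$$

Section B.1 supplies a bound $K$ independent of small $\eta$. Take $\varepsilon_0$ from Theorem 1 for this $K$ and the margin $\delta/(2m_c)$. Fix $\eta$ so small that also $-\varepsilon_0\le\varepsilon<0$ at $h_c-\eta$, and $m(h_c+\eta)-m_c<\delta/2$.

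If Part 3 failed for all $\theta,\sigma_0,L_0,R_0$, there would be a limiting state satisfying one of the two premises. For the second premise, center the states on the offending discs and let their radii tend to infinity. Either case contradicts Theorem 1, because $\varepsilon<0$.

*Part 1.* On $[h_c+\eta,h_{\rm ini}]$, $\varepsilon$ has a positive lower bound. Write

$$H''[\phi]=\beta(\Omega+\varepsilon)+\alpha(\lambda-1)(3m^2-1)+3\alpha\lambda(\phi^2-m^2).$$

Choose a small $r\le\delta/2$ with $r<m\varepsilon/\mu$ throughout this interval. By (B.1), for small $r$ and $\sigma$, the Hessian is positive definite on the convex set $\|\phi-m(h)\|_\infty\le r$. This set therefore contains at most one equilibrium.

For large $L$ and small $\sigma$, no equilibrium lies on its boundary. Otherwise, translating a point of maximal deviation to the origin would give a nonzero limiting solution contradicting (A.8).

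Now replace $\lambda$ by $1+\xi(\lambda-1)$ with $0\le\xi\le1$. The values of $\xi$ for which the set contains an equilibrium include 0. They form an open set by the implicit function theorem and a closed set by B.1. Hence they include 1. The implicit function theorem also gives continuity in $h$, and the state at $h_c+\eta$ is quiescent by the choice of $\eta$.

*The jump.* Along a sweep, Parts 1–3 partition $[h_c-\eta,h_c+\eta]$ into nonempty sets of quiescent and nucleated fields. By connectedness, their closures meet at some $h_*$. Equation (3) gives (7). ∎

## Appendix C. Proof of Proposition 3

Some allowed wavevector satisfies $\big||k|-1\big|\le\pi/L$. Testing stability with this plane wave and averaging the equilibrium equation give

$$\alpha\langle\lambda(3\phi^2-1)\rangle+\kappa\ge-\frac{\beta\pi^2}{L^2},\qquad h=\alpha\langle\lambda(\phi^3-\phi)\rangle+(\beta+\kappa)\langle\phi\rangle .$$

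With $b=\beta/(6\alpha m_c)$, we have the polynomial identity

$$\alpha\big[\phi^3-\phi-b(3\phi^2-1)\big]+(\beta+\kappa)\phi-b\kappa=h_c+\alpha(\phi-m_c)^2(\phi-\phi_0).$$

Multiply it by $\lambda$ and average. If $\phi\ge0$, then

$$h-h_c+\frac{b\beta\pi^2}{L^2}\ge\Big\langle\alpha|\phi_0|\lambda(\phi-m_c)^2-(\beta+\kappa)(\lambda-1)(\phi-m_c)\Big\rangle\ge-\frac{(\beta+\kappa)^2}{4\alpha|\phi_0|}\Big\langle\frac{(\lambda-1)^2}{\lambda}\Big\rangle .$$

The last mean equals $\langle1/\lambda\rangle-1$, so (8) cannot hold. ∎

## Appendix D. Energy landscape of the reduced model

We prove Proposition 4. A critical point in $R>0$ requires $p>0$ and $R=\sqrt\pi I/(2p)$. The energy is then a strictly convex quadratic in $R$, so its local minima correspond to those of

$$f(c,\zeta)=c^2\Big[\cosh2\zeta-\frac{\pi I(\zeta)^2}{4p(c)}\Big].$$

*Shape.* Put $Y=\cosh^2\zeta$. The Gauss–Kummer series for the perimeter of an ellipse gives

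$$I^2=Y\,G(1-1/Y),\qquad G(z)=\Big[\sum_{j\ge0}\binom{1/2}{j}^2z^j\Big]^2 .$$

Hence $d^2(I^2)/dY^2=Y^{-3}G''(1-1/Y)>0$, and $d(I^2)/dY=3/2$ at $Y=1$. Since $\cosh2\zeta=2Y-1$, the bracket in $f$ is strictly concave in $Y$, with initial slope $2-3\pi/(8p)$.

There is therefore no local minimum with $\zeta\ne0$, and $\zeta=0$ is a minimum in $\zeta$ exactly when $p>3\pi/16$. For $p\le3\pi/16$, the bracket decreases strictly to $-\infty$.

*Amplitude.* At $\zeta=0$, the identity $cp'=2(p-1-\varepsilon)+4\mu c/9$ gives

$$\partial_cf=\frac{c\,\Phi}{4p^2},\qquad\Phi=8p^2-2\pi(1+\varepsilon)+\frac{4\pi\mu c}{9}.$$

Define $N_1=1+\varepsilon-4p^2/\pi$ and $N_2=1+\varepsilon+p-8p^2/\pi$. The equations $\Phi=0$ and $p=p(c)$ are equivalent to $\mu c=9N_1/2$ and $\mu c^2=12N_2$. The round critical points are thus parametrized by

$$c=\frac{8N_2}{3N_1},\qquad\mu=S(p):=\frac{27N_1^2}{16N_2},\qquad p,N_1,N_2>0 .$$

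At these points, differentiation gives

$$c\,\partial_c\Phi=2\pi W(p),\qquad\frac{S'}{S}=-\frac{W(p)}{N_1N_2},\qquad W(p)=1+\varepsilon+\frac{12p^2}{\pi}\Big(1-\frac{16p}{3\pi}\Big).$$

The cubic $W$ has exactly one positive root $p_*$, with $p_*>3\pi/16$, and it is positive before this root.

Both $N_1$ and $N_2$ are positive for $p\le\pi/4$, and $N_2<N_1$ for $p>\pi/4$. Hence $N_2$ vanishes first, and $S\to\infty$ there. This forces $p_*$ to lie before that zero.

It follows that $S$ decreases strictly on $(0,p_*]$, starting from $27(1+\varepsilon)/16$. A critical point is a minimum in $c$ for $p<p_*$ and a maximum for $p>p_*$. Together with the shape condition, this proves the proposition with $\mu_f=S(p_*)$ and $\mu_e=S(3\pi/16)$. ∎

*Other profiles.* For a radial trial profile $F$ with $\int F^3>0$, put

$$A_1=\frac{\|F\|_2^2\|\nabla F\|_2^2}{\langle F,|D|F\rangle^2},\qquad A_2=\frac{\int F^2\int F^4}{(\int F^3)^2}.$$

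After the amplitude is rescaled and $R$ is eliminated, the energy at $\varepsilon=0$ is proportional to $c^2[\cosh2\zeta-I^2/(A_1p)]$, where $p=1-2sc/3+A_2sc^2/6$. The shape threshold is $p=3/(4A_1)$, and the same elimination of $c$ gives

$$\frac{\alpha_e-\kappa}{\beta}=\frac{3A_2}{2}\,\frac{\big(1-9/(16A_1)\big)^2}{1-3/(8A_1)} .$$

| $F(r)$ | $A_1$ | $A_2$ | $\alpha_e$ |
|---|---|---|---|
| $e^{-r^2/2}$ | $4/\pi$ | $9/8$ | 2.04 |
| $(1-r^2)_+^2$ | 1.261 | $49/45$ | 1.97 |
| $(1-0.4r^2)e^{-r^2/2}$ | 1.129 | 1.171 | 1.87 |
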